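# All-loop renormalization of the κ-deformed scalar field with quartic self-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ultraviolet divergences of the massive κ-deformed scalar field with quartic self-interaction at every loop order, in four-dimensional Minkowski space-time. At one loop the theory is known to be finite in dimensional regularization. We prove that every diagram is finite unless it contains the two-loop sunset. The sunset has a triple pole, which we compute in closed form. Two local counterterms of order $g^2$, proportional to $\phi^2$ and $(\partial_0\phi)^2$, make all Green functions finite to all orders, and both are necessary.

## 1 Introduction

The hope that a fundamental length might control the divergences of quantum field theory goes back to Heisenberg [1]. The κ-deformed Poincaré algebra [2, 3] contains such a length, $q=1/(2\kappa)$, and the possibility that it acts as a regulator was raised early [3, 4]. Loop corrections have since been studied mostly on the noncommutative κ-Minkowski space, where the vertices are also deformed [5–8]. In that setting Poulain and Wallet [8] found models whose one-loop four-point function is finite and whose one-loop self-energy diverges linearly.

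We consider the theory on commutative space-time, with the κ-deformed Klein–Gordon operator of the standard basis. Neves, de Carvalho, Farina and Cougo-Pinto [9] studied it in space-time dimension $2\omega$. They found that both one-loop diagrams are finite at $\omega=2$, because the deformation moves poles by $1/2$ in the $\omega$-plane. They conjectured that all the poles move in this way, and asked what other regularizations give. We know of no result beyond one loop for this model.

Here we treat all loop orders. We show that the strip of convergence of every diagram widens by $1/2$. The same displacement that makes the one-loop diagrams finite carries the first pole of the sunset from $\omega=3/2$ to $\omega=2$. With $\xi=4-2\omega$, the singular part of the sunset is $c_0+c_2p_0^2$, where

$$
c_0=\frac{g^2}{1024\pi^4q^2}\left[\frac{2}{\xi^3}+\frac{2B}{\xi^2}+\frac{B^2+1-\frac{11}{12}\pi^2}{\xi}\right],\qquad c_2=-\frac{g^2}{768\pi^4\,\xi},\tag{1}
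$$

and $B=\log(16\pi q^2\mu^2)+1-\gamma_E+i\pi$. Our main result is that this is the only divergence of the dimensionally regularized Green functions. The theory is therefore not finite, but it is super-renormalizable, with exactly known counterterms.

The propagator has infinitely many complex poles, so the usual Wick rotation is not available, and we work in real time. Several of our tools are adapted from earlier work:

- The sum over the complex poles was used for retarded functions in [10].
- Control of large times by the mass gap goes back to Epstein and Glaser [11]. See [12] for nonlocal, ultraviolet-finite theories.
- The scale decomposition follows [13, 14].
- The power counting that emerges is that of ordinary $\phi^4$ theory in three dimensions [15].

In section 2 we define the regularized diagrams and estimate them. In section 3 we compute the two primitively divergent diagrams. Section 4 contains the all-loop theorem, and section 5 the concluding remarks.

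## 2 The κ-deformed scalar field and its regularized diagrams

The Lagrangian is

$$
\mathcal L=-\tfrac12\phi\left(\partial_q^2-\nabla^2+m^2\right)\phi-\frac{g\mu^{\xi}}{4!}\phi^4,\qquad \partial_q=q^{-1}\sin(q\partial_0),\quad m>0 .
$$

As in [9], the propagator is $i/(q^{-2}\sinh^2qp_0-\mathbf p^2-m^2+i\varepsilon)$, and energies are integrated along the real axis. Each vertex gives $-ig\mu^\xi$ and conserves ordinary four-momentum. The number of space dimensions is $d=2\omega-1=3-\xi$.

Vacuum diagrams cancel from the Green functions. A *diagram* will mean a connected diagram with external legs, not amputated. We perform the energy integrals first and the $d$-dimensional momentum integrals afterwards. We set $q=1$ in the derivations and write $\langle x\rangle=1+x$.

**The propagator.** For a line with $x=\mathbf k^2$, put

$$
z=x+m^2-i\varepsilon,\qquad w=\operatorname{arcsinh}\sqrt z,\qquad A=\frac1{\sinh 2w},\qquad n(t)=\frac1{1-e^{-\pi t}} .
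$$

Choose $\varepsilon_0>0$ and $0<\nu\le\frac12$ so that $\operatorname{Re}w\ge\nu$ and $-\frac1{10}\le\operatorname{Im}w\le0$ for all $x\ge0$ and $0\le\varepsilon\le\varepsilon_0$. All estimates below are uniform for $\varepsilon$ in this range. We have

$$
w=\tfrac12\log(4\langle x\rangle)+O(\langle x\rangle^{-1}),\qquad A=\frac{1+O(\langle x\rangle^{-1})}{2\langle x\rangle},\tag{2}
$$

and $\partial_x^kw=O(\langle x\rangle^{-k})$, $\partial_x^kA=O(\langle x\rangle^{-1-k})$ for $k\ge1$.

The poles of the propagator lie at $p_0=\pm w+i\pi\mathbb Z$. Summing their residues gives its Fourier transform in time,

$$
G(t;x)=A\left[n(t)e^{-iwt}+n(-t)e^{iwt}\right]=Ae^{-iw|t|}-2iA\,\frac{\sin w|t|}{e^{\pi|t|}-1}.\tag{3}
$$

This function is even in $t$ and holomorphic for $|\operatorname{Im}t|<2$.

**The energy integrals.** The last form in (3) is a positive-frequency term plus an exponentially decaying term. We therefore consider kernels $f(t)=f^+(|t|)+f^0(|t|)$, given as pairs $(f^+,f^0)$. Here $f^0$ is continuous on $[0,\infty)$. The function $f^+$ is continuous on the quadrant $\mathcal Q=\{\operatorname{Re}t\ge0\ge\operatorname{Im}t\}$ and holomorphic inside it. Put

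$$
\|f\|_a=\sup_{t\in\mathcal Q}\frac{e^{\nu|\operatorname{Im}t|}|f^+(t)|}{(1+|t|)^a}+\sup_{t\ge0}e^t|f^0(t)| .
$$

On $\mathcal Q$ we have $|e^{-iwt}|\le e^{-\nu|\operatorname{Im}t|}$. Using also $\sin wt=wt\int_0^1\cos(wtu)\,du$, we obtain

$$
\|\partial_x^k\partial_t^{2r}G(\cdot\,;x)\|_k\le C_{k,r}\,\langle x\rangle^{-1-k}\log^{2r+1}(2+x).\tag{4}
$$

These kernels are continuous in $\varepsilon$ in the norm $\|\cdot\|_{k+1}$.

Let $\varphi$ be a Schwartz function of the times of the external points of a diagram. Let $t_\ell$ be the time difference across the line $\ell$. The energy integrals, smeared with $\varphi$, have the form

$$
T_\varphi[f]=\int\prod_v dt_v\ \varphi\prod_\ell f_\ell(t_\ell),\tag{5}
$$

where $v$ runs over vertices and external points.

**Lemma 1.** *The integral (5), defined when every $f^+_\ell$ decays exponentially on $\mathcal Q$, extends to a multilinear form with $|T_\varphi[f]|\le C_a(\varphi)\prod_\ell\|f_\ell\|_a$ for every $a$. The constant $C_a(\varphi)$ is a Schwartz seminorm.*

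*Proof.* Split the integral according to the ordering of the times. Take as variables one external time and the gaps $\tau\ge0$ between consecutive times. Then $|t_\ell|$ is the sum of the gaps crossed by $\ell$, and every gap is crossed by some line.

Expand each $f_\ell$ as $f_\ell^++f_\ell^0$. In a given term, call a gap *free* if no $f^0$ line crosses it and all external points lie on one side of it. The integrand depends on a free gap only through the functions $f^+_\ell$. We may therefore rotate each free gap to the negative imaginary axis, and all arguments stay in $\mathcal Q$.

After the rotation, each free gap has a factor $e^{-\nu|\tau|}$, and each gap crossed by an $f^0$ line has a factor $e^{-\tau}$. Every other gap lies between two external points and is controlled by the decay of $\varphi$. The remaining growth is polynomial. The rotated integral thus obeys the bound, and it defines the extension. ∎

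We say that a smooth function $F$ on $[0,\infty)^I$ has *decay* $\rho=(\rho_1,\dots,\rho_I)$ if

$$
|\partial^kF(x)|\le C_k\prod_\ell\langle x_\ell\rangle^{-\rho_\ell-k_\ell}\quad\text{for every multi-index }k.
$$

For $\varepsilon>0$ and $f_\ell=G(\cdot\,;x_\ell)$, the integral (5) converges and gives a function $F(x)$. By (4) and Lemma 1, $F$ is continuous down to $\varepsilon=0$ and has decay $1-\eta$ in each variable, for every $\eta>0$. The same is true if a fixed even number of time derivatives acts on any propagator.

**The momentum integrals.** Denote by $\mathcal I_d[F]$ the integral over the $L$ spatial loop momenta, at fixed real external momenta. On a Gaussian with $\operatorname{Re}\alpha_\ell>0$ it is

$$
\mathcal I_d\big[e^{-\sum\alpha_\ell x_\ell}\big]=(4\pi)^{-dL/2}\,U^{-d/2}e^{-W}.\tag{6}
$$

Here $U=\sum_T\prod_{\ell\notin T}\alpha_\ell$, summed over spanning trees, is the determinant of the quadratic form $\sum\alpha_\ell\mathbf k_\ell^2$, and $W$ is the stationary value of that form. They satisfy

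$$
|U(\alpha)|\ge U(\operatorname{Re}\alpha),\qquad|\arg U|\le L\pi/2,\qquad\operatorname{Re}W(\alpha)\ge W(\operatorname{Re}\alpha)\ge0.\tag{7}
$$

The first two bounds follow by diagonalizing the imaginary part of the form with respect to its real part. For the third, let $\mathbf k^*$ be the stationary point. The difference $\mathbf k^*-\overline{\mathbf k^*}$ is a pure loop flow, so stationarity gives $W=\sum\alpha_\ell|\mathbf k^*_\ell|^2$. Since $\operatorname{Re}\mathbf k^*$ obeys momentum conservation, the bound follows.

Now let $F$ have decay $\rho$. A smooth dyadic partition of unity gives $F=\sum_jF_j$, where $j_\ell\ge0$ and $F_j$ is supported where $\langle x_\ell\rangle$ is comparable to $2^{j_\ell}$. Put $u_\ell=2^{-j_\ell}x_\ell$. Extend $e^{\sum u_\ell}F_j$ smoothly, with compact support, across the faces $u_\ell=0$ [16], and take its Fourier transform in $u$. This gives

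$$
F_j=\int d\beta\,b_j(\beta)\,e^{-\sum\alpha_\ell x_\ell},\quad\alpha_\ell=2^{-j_\ell}(1+i\beta_\ell),\quad\int d\beta\,|b_j|(1+|\beta|)^M\le C_M2^{-\rho\cdot j}\tag{8}
$$

for every $M$. Equations (6) and (8) define an entire function $\mathcal I_d[F_j]$ of $d$, and we set $\mathcal I_d[F]=\sum_j\mathcal I_d[F_j]$.

This is ordinary dimensional regularization [17]. For $\operatorname{Re}d>L+2$, the usual definition integrates over three physical components of each loop momentum and over the Gram matrix $Z$ of the others, with weight proportional to $(\det Z)^{(d-L-4)/2}$. It gives (6) on Gaussians, so it agrees with $\mathcal I_d[F_j]$. By analyticity, $\mathcal I_d[F_j]$ does not depend on the representation (8).

For a set $\gamma$ of lines, let $L(\gamma)$ be its number of loops, and put $\rho(\gamma)=\sum_{\ell\in\gamma}\rho_\ell$.

**Lemma 2.** *The sum $\mathcal I_d[F]$ converges and is holomorphic in the region where $\operatorname{Re}d>0$ and $\frac12\operatorname{Re}d\,L(\gamma)<\rho(\gamma)$ for every nonempty $\gamma$. The convergence is locally uniform in $d$ and uniform in the external momenta.*

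*Proof.* Let $\gamma_h=\{\ell:j_\ell\ge h\}$ for $h\ge1$, so that $\rho\cdot j=\sum_h\rho(\gamma_h)$. Build a spanning tree by admitting lines in order of decreasing $j_\ell$. It contains a spanning forest of each $\gamma_h$, and hence $U(\operatorname{Re}\alpha)\ge2^{-\sum_hL(\gamma_h)}$. By (7) and (8),

$$
|\mathcal I_d[F_j]|\le C\prod_{h=1}^{\max j}2^{\frac12\operatorname{Re}d\,L(\gamma_h)-\rho(\gamma_h)}.\tag{9}
$$

This is at most $C2^{-c\max j}$ with $c>0$, which is summable over $j$. ∎

We shall use two consequences of the construction.

1. If functions $F$ converge pointwise with uniform decay constants, all their derivatives converge locally uniformly. By (9), the integrals $\mathcal I_d[F]$ then converge too.
2. A self-energy subdiagram may be integrated first, and the variables of lines in series may be identified. Both identities hold for Gaussians, hence for each $F_j$, and hence for the convergent sum.

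Let $\omega_0$ be the minimum of $I(\gamma)/L(\gamma)$ over the sets $\gamma$ with loops, where $I(\gamma)$ is the number of lines. Then $\omega_0\ge1$, and the non-deformed diagram converges for $\operatorname{Re}\omega<\omega_0$. Lemma 2 with $\rho_\ell=1-\eta$ gives our first result:

$$
\textit{every deformed diagram is holomorphic for }\ \tfrac12<\operatorname{Re}\omega<\omega_0+\tfrac12 .\tag{10}
$$

This holds for any polynomial interaction. In particular, all diagrams converge for $1<\operatorname{Re}d<2$, and we continue them from that strip.

## 3 The primitively divergent diagrams

In the non-deformed theory the tadpole, the sunset and the one-loop vertex have $\omega_0=1$, $3/2$ and $2$. By (10) the deformed vertex converges at $\omega=2$, as found in [9]. We now treat the other two, writing self-energy insertions as $-i\Sigma$.

**The tadpole.** From (3),

$$
\Sigma_1=\frac{g\mu^\xi}{2(4\pi)^{d/2}\Gamma(d/2)}\int_0^\infty dx\,x^{d/2-1}G(0;x),\qquad G(0;x)=\frac{1-2iw/\pi}{2\sqrt{z(1+z)}} .
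$$

For large $x$ there is a convergent expansion $G(0;x)=\sum_{k\ge0}(a_k\log x+a_k')x^{-1-k}$. At $\varepsilon=0$, $a_k$ is a fixed nonzero multiple of the coefficient of $x^{-1-k}$ in $[(x+m^2)(x+m^2+1)]^{-1/2}$. That coefficient is nonzero, with sign $(-1)^k$.

It follows that the poles of $\Sigma_1$ are exactly $\omega=\frac32,\frac52,\dots$, and that each is double. This proves the conjecture of [9] for the tadpole. The value at the physical dimension is

$$
\Sigma_1\big|_{\omega=2}=\frac{g}{4\pi^2}\int_0^\infty dk\left[k^2G(0;k^2)-\frac12+\frac i\pi\log2k\right].\tag{11}
$$

This convergent integral replaces the expression given in [9], whose last radial integral diverges as written.

**The sunset at zero spatial momentum.** Put $h(t)=\prod_{i=1}^3G(t;x_i)$ and $\sigma(p_0)=\int dt\,e^{ip_0t}h(t)$. The sunset is

$$
\Sigma_2(p_0,\mathbf p)=-\frac{ig^2\mu^{2\xi}}6\,\mathcal I_d[\sigma].
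$$

At $\mathbf p=0$ and $\operatorname{Re}d>1$, the operation $\mathcal I_d$ is integration against the measure

$$
d\Pi_d=\frac{O_dO_{d-1}}{(2\pi)^{2d}}(k_1k_2)^{d-1}\sin^{d-2}\theta\,dk_1dk_2\,d\theta,\qquad O_d=\frac{2\pi^{d/2}}{\Gamma(d/2)}.
$$

Here $k_i=\sqrt{x_i}$ are the sides of a triangle and $\theta$ is the angle between the first two. The measure is symmetric in the three lines. In estimates we may therefore assume $x_1\le x_2\le x_3$, and the triangle inequality gives $x_3\le4x_2$. Integrating over $\theta$ and $k_2$, we find for $f\ge0$, $r\geq0$ and $1<\operatorname{Re}d<4$ that

$$
\int_{x_1\le x_2\le x_3}|d\Pi_d|\,\frac{f(x_1)\log^r(2+x_3)}{\prod_i\langle x_i\rangle}\le C\int_0^\infty dk\,(1+k)^{2\operatorname{Re}d-7}f(k^2)\log^r(2+k).\tag{12}
$$

For signs $s=(s_1,s_2,s_3)$, put $S=\sum s_i$ and $\Omega_s=\sum s_iw_i$. By (2), $w_3-w_2$ is bounded. Considering the cases $s_2=s_3$ and $s_2=-s_3$ separately gives

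$$
\operatorname{sgn}(S)\operatorname{Re}\Omega_s\ge\tfrac12\log\langle x_1\rangle-C .\tag{13}
$$

The energy integrals can be done exactly. Take $\varepsilon>0$, move the $t$ contour to $\operatorname{Im}t=1$, and insert the first form of (3). With $Y_s=p_0-\Omega_s$, the eight terms are $A_1A_2A_3$ times

$$
e^{iY_st}\prod_in(s_it)=s_1s_2s_3\,\frac{e^{(iY_s+\pi S/2)t}}{8\sinh^3(\pi t/2)} .
$$

Each is multiplied by $e^{-2Y_s}$ under $t\to t+2i$. Its integral is therefore $2\pi i/(e^{2Y_s}-1)$ times its residue at $t=0$. We obtain

$$
\sigma(p_0)=-\frac{i}{\pi^2}A_1A_2A_3\sum_ss_1s_2s_3\,\frac{(Y_s-i\pi S/2)^2+\pi^2/4}{e^{2Y_s}-1}.\tag{14}
$$

Let $p_0$ be complex with $|p_0|\le\nu$, so that the denominator can vanish only at $Y_s=0$. For $S=\pm1$ the numerator also vanishes there, and for $S=\pm3$ we have $|\operatorname{Re}Y_s|\ge2\nu$. Each fraction is thus holomorphic in this disc and is $O((1+|Y_s|)^2)$.

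By (13), for large $x_1$ the factor $1/(e^{2Y_s}-1)$ equals $-1$ if $S>0$ and $0$ if $S<0$, up to $O(e^{-2|\operatorname{Re}Y_s|})$. Adding the four terms with $S>0$ and using (2), we get

$$
\sigma(p_0)=\frac{i}{4\pi^2}\,\frac{P(y)-p_0^2-\pi^2/4}{\prod_i\langle x_i\rangle}+O\!\left(\frac{\log^2(2+x_3)}{\langle x_1\rangle^{1/2}\prod_i\langle x_i\rangle}\right),\tag{15}
$$

where

$$
y_i=\tfrac12\log(4\langle x_i\rangle)+\tfrac{i\pi}2,\qquad P(y)=\Big(\sum_iy_i\Big)^2-2\sum_iy_i^2 .
$$

For bounded $x_1$, (15) holds because both sides are within the error term. By (12), the error contributes a function holomorphic for $1<\operatorname{Re}d<7/2$ and continuous in $\varepsilon$.

**The pole of the sunset.** The powers of $y_i$ are generated by applying $-\frac12\partial/\partial a_i$, at $a=0$, to

$$
J(a)=\mu^{2\xi}\int d\Pi_d\prod_i\frac{e^{-2a_iy_i}}{\langle x_i\rangle}=\mu^{2\xi}O_d\int_0^\infty dr\,r^{d-1}\prod_i(4e^{i\pi})^{-a_i}D_{a_i}(r).
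$$

Here

$$
D_a(r)=\frac1{\Gamma(1+a)}\int_0^\infty\frac{d\alpha\,\alpha^a}{(4\pi\alpha)^{d/2}}\,e^{-\alpha-r^2/4\alpha}
$$

is the $d$-dimensional Fourier transform of $\langle x\rangle^{-1-a}$. It decays exponentially at large $r$. At small $r$, uniformly for $(\xi,a)$ near $0$,

$$
D_a(r)=\frac{\Gamma(\frac{1-\xi}2-a)}{4^{1+a}\pi^{d/2}\Gamma(1+a)}\,r^{2+2a-d}\left[1+O(r^{1/2})\right].
$$

Up to a function holomorphic near $\xi=a_i=0$, we therefore have

$$
J(a)=\frac{R\,e^{\sum_i\lambda(a_i)}}{2(\xi+\sum_ia_i)},\qquad R=\frac{(\pi\mu^2)^\xi\,\Gamma(\frac{1-\xi}2)^2}{16\pi^3(1-\xi)},\qquad e^{\lambda(a)}=\frac{(16e^{i\pi})^{-a}\,\Gamma(\frac{1-\xi}2-a)}{\Gamma(\frac{1-\xi}2)\Gamma(1+a)} .
$$

Write $\lambda_1=\lambda'(0)$ and $\lambda_2=\lambda''(0)$. Applying $P(-\frac12\partial_a)$ gives, up to a holomorphic term,

$$
\Sigma_2(p_0,\mathbf 0)=\frac{g^2R}{48\pi^2}\left[\frac34\left(\frac2{\xi^3}-\frac{2\lambda_1}{\xi^2}+\frac{\lambda_1^2-\lambda_2}\xi\right)-\frac{p_0^2+\pi^2/4}\xi\right].\tag{16}
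$$

The required expansions are

$$
\log(16\pi^2R)=\left(\log4\pi\mu^2+\gamma_E+1\right)\xi+\left(\tfrac{\pi^2}8+\tfrac12\right)\xi^2+O(\xi^3),
$$

$$
\lambda_1=2\gamma_E-\log4-i\pi+\tfrac{\pi^2}4\xi+O(\xi^2),\qquad\lambda_2=\tfrac{\pi^2}3+O(\xi).
$$

Inserting them in (16) and restoring $q$ gives the pole part $c_0+c_2p_0^2$ of (1).

**The remainder.** To insert the sunset in larger diagrams we need it at all energies and momenta. Call a quantity *regular* if it is holomorphic for $1<\operatorname{Re}d<3$ and jointly continuous in $(d,\varepsilon)$, the values $d=3$ and $\varepsilon=0$ included.

**Lemma 3.** *As a distribution in $p_0$,*

$$
\Sigma_2(p_0,\mathbf 0)-c_0-c_2p_0^2=r_0+r_2p_0^2+r_4p_0^4+p_0^6\,\widehat{\mathcal H}(p_0).\tag{17}
$$

*The numbers $r_k$ are regular, and $\widehat{\mathcal H}$ is the Fourier transform of a kernel $\mathcal H$ that is regular in the norm $\|\cdot\|_1$.*

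*Proof.* For $\varepsilon>0$, apply Taylor's formula to the cosine in $\sigma=2\int_0^\infty h(u)\cos(p_0u)\,du$. This gives

$$
\sigma=\sigma_0+\sigma_2p_0^2+\sigma_4p_0^4-p_0^6\widehat H,\tag{18}
$$

with

$$
\sigma_4=\frac1{12}\int_0^\infty u^4h(u)\,du,\qquad H(t)=\frac1{5!}\int_{|t|}^\infty(u-|t|)^5h(u)\,du .
$$

The integrals of $\sigma_0$ and $\sigma_2$ are Taylor coefficients of the function just computed in $|p_0|\le\nu$. Hence $r_0$ and $r_2$ are regular.

For $u>0$, write

$$
h(u)=A_1A_2A_3\Big[e^{-i\Omega u}+\sum_se_s(u)e^{-i\Omega_su}\Big],\qquad\Omega=w_1+w_2+w_3,
$$

where $e_s=\prod_in(s_iu)-\delta_{s,(+++)}$. The first term gives $H^+=-A_1A_2A_3\,e^{-i\Omega t}/\Omega^6$, and it contributes $O(|A_1A_2A_3\Omega^{-5}|)$ to $\sigma_4$. The other terms define $H^0$.

The function $u^3e_s$ is smooth at $0$, and $|e_s^{(k)}(u)|\le Cu^{-3-k}e^{-3u}$ for $k\le2$. So $\psi(u)=(u-t)^5e_s(u)$ and $\psi'$ vanish at $u=t$, and $|\psi|+|\psi''|\le Ce^{-2u}$ for $u\ge t\ge0$. Two integrations by parts give

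$$
\left|\int_t^\infty\psi(u)e^{-i\Omega_su}du\right|\le\frac{Ce^{-t}}{(1+|\Omega_s|)^2}.
$$

The same bound holds at $t=0$ for $\psi=u^4e_s$, which is smooth and vanishes at $0$. With (13) we conclude that

$$
|\sigma_4|+\|H\|_0\le\frac{C}{\log^2(2+x_1)\prod_i\langle x_i\rangle}.
$$

By (12) this bound is integrable up to and including $\operatorname{Re}d=3$. At fixed $x_i$, both $\sigma_4$ and $H$ extend continuously to $\varepsilon=0$, the latter in $\|\cdot\|_1$. Dominated convergence completes the proof. ∎

**Lemma 4.** *Let $F(x_1,x_2,x_3)$ have decay $1-\eta$ in each variable, with $0<\eta<\frac14$. For the sunset, define*

$$
\delta F(\mathbf p^2)=\sum_j\Big(\mathcal I_d[F_j](\mathbf p)-\mathcal I_d[F_j](\mathbf 0)\Big).
$$

*This sum converges for $0<\operatorname{Re}d\le3$, locally uniformly in $d$, and $\delta F$ has decay $-4\eta$. If $F$ depends on further variables, its decay in them is preserved.*

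*Proof.* Here $W=\bar\alpha x$, with $x=\mathbf p^2$ and $\bar\alpha^{-1}=\sum\alpha_i^{-1}$. Let $K=\max j$. Then $|\bar\alpha|\le2^{-K}(1+|\beta|^2)$, and (7) gives $\operatorname{Re}\bar\alpha\ge2^{-K}/3$.

Every exponent in (9) is at most $3\eta$, and there are $O((1+K)^2)$ values of $j$ for each $K$. Hence

$$
|\delta F|\le C\sum_K2^{4\eta K}\min(1,2^{-K}x)\le C\langle x\rangle^{4\eta},
$$

$$
|\partial_x^k\delta F|\le C\sum_K2^{(4\eta-k)K}e^{-2^{-K}x/3}\le C\langle x\rangle^{4\eta-k}\qquad(k\ge1).
$$

The same estimates apply to derivatives of $F$ in the further variables. ∎

Lemmas 3 and 4 show that $c_0+c_2p_0^2$ is the entire singular part of the sunset, at every external momentum.

## 4 The renormalization at all loops

The pole (1) is cancelled by the vertex of

$$
\mathcal L_{\rm ct}=\tfrac12c_0\,\phi^2+\tfrac12c_2\,(\partial_0\phi)^2 .\tag{19}
$$

**Theorem.** *Let $m>0$ and $q>0$.*

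*(a) An $L$-loop diagram that contains no sunset is holomorphic for $\frac32<\operatorname{Re}\omega<2+\frac1{2L}$. In particular, it is finite at the physical dimension.*

*(b) In the theory $\mathcal L+\mathcal L_{\rm ct}$, every order in $g$ of every connected Green function has a limit as $\omega\to2$ from $\operatorname{Re}\omega<2$ and $\varepsilon\to0$. The two limits commute, and the result is a tempered distribution.*

*(c) Without counterterms, the two-point function diverges at order $g^2$. The divergence cannot be absorbed in $m$, $q$, $g$ and the normalization of the field.*

*Proof.* By a tadpole we mean a single propagator with both ends on one vertex. By a sunset we mean two vertices joined by three propagators. In a connected diagram with external legs, no two such subdiagrams share a vertex. Summing over insertions of (19) therefore amounts to replacing each sunset by $\Sigma_2-c_0-c_2p_0^2$, independently of the others.

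*Reduction and power counting.* Regard each tadpole and each sunset as an insertion with two legs. Merge each maximal chain of propagators and insertions into one line $\ell$, which contains $N_\ell$ propagators and $N_\ell-1$ insertions. In this reduced diagram every line from a vertex to itself has $N_\ell\ge2$. Of any three lines joining the same two vertices, at least one has $N_\ell\ge2$.

Put $N(\gamma)=\sum_{\ell\in\gamma}N_\ell$. We claim that every nonempty set of lines satisfies

$$
3L(\gamma)-2N(\gamma)\le-1 .\tag{20}
$$

The left side is additive over components, and external legs only lower it. It suffices to take $\gamma$ connected, with $V$ quartic vertices and $I\ge1$ lines.

The number $E=4V-2I$ is even. It is positive because the full diagram is connected and has external legs. We have

$$
3L(\gamma)-2I=3-V-E/2 .
$$

This is negative except for $(V,I)=(1,1)$, where it equals $1$, and $(V,I)=(2,3)$, where it equals $0$. In both cases $\gamma$ contains either a line from a vertex to itself or three lines joining two vertices. Then $N(\gamma)\ge I+1$, which proves (20).

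*Part (a).* Start in the strip $1<\operatorname{Re}d<2$ and integrate the tadpoles first. Each gives the constant $\Sigma_1$, which is holomorphic for $2<\operatorname{Re}d<4$. What remains is the integral over the reduced diagram of a function with decay $\rho_\ell=(1-\eta)N_\ell$. By (20) and Lemma 2, with $\eta$ small enough, it is holomorphic for $0<\operatorname{Re}d<3+1/L$.

*Part (b).* Start again in the strip $1<\operatorname{Re}d<2$, with $\varepsilon>0$, and factor out the tadpoles. Split the momentum integral of each sunset into its value at $\mathbf p=0$ and the difference of Lemma 4. The diagram becomes a finite sum of terms.

In a sunset taken at $\mathbf p=0$, insert (18) in the time integral (5). By Lemma 1 the integral over $d\Pi_d$ may be taken inside $T_\varphi$. Together with the counterterm, this replaces the sunset by the right side of (17).

Orient each chain, and let the powers of $p_0^2$ in (17) act as $-\partial_t^2$ on the propagator preceding the insertion. The insertion is then either a regular constant or a single line with the regular kernel $\mathcal H$.

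By (4) and Lemma 1, the time integrals now give a regular function with decay $1-\eta$ in every remaining propagator variable. These variables include the three belonging to each sunset for which the difference was chosen. Apply Lemma 4 to those sunsets one after another, and identify the variables along each chain. The result is regular and has decay

$$
\rho_\ell\ge(1-\eta)N_\ell-4\eta(N_\ell-1)\ge(1-5\eta)N_\ell ,
$$

with constants that are uniform near $d=3$, $\varepsilon=0$.

Choose $\eta$ so that $5\eta\sum_\ell N_\ell<\frac12$. Then (20) gives $\frac32L(\gamma)<\rho(\gamma)$ for every nonempty $\gamma$. By Lemma 2 and the continuity property noted after it, the remaining integral is regular.

We have thus continued the diagram from the initial strip, and it is jointly continuous at $d=3$, $\varepsilon=0$. The tadpole factors are also continuous there. All bounds are uniform in the external spatial momenta and involve one Schwartz seminorm of $\varphi$, so the limit is tempered.

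*Part (c).* By (a), the only singular two-point diagram of order $g^2$ is the sunset, whose pole is (1). Shifts of $m$, $q$ and the field normalization change the inverse propagator by a combination of

$$
1,\qquad\mathbf p^2,\qquad\sinh^2qp_0,\qquad p_0\sinh2qp_0 .
$$

A shift of $g$ adds only a constant, through the tadpole. The function $p_0^2$ is not such a combination, and $c_2\ne0$. ∎

The proof also answers the question of [9] about other regularizations, in the case of a momentum cutoff. Take $d=3$ and $\varepsilon=0$, and multiply each propagator by $\chi(\mathbf k^2/\Lambda^2)$. Here $\chi\ge0$ is smooth, compactly supported and equal to $1$ near $0$. The terms subtracted in (11) show that the tadpole now diverges like $\Lambda\log\Lambda$. One-loop finiteness is therefore a property of the regularization.

The renormalized theory is nevertheless the same. Choose counterterms $\phi^2$ and $(\partial_0\phi)^2$, of orders $g$ and $g^2$, so that $\Sigma_1$, $r_0$ and $r_2$ take the values they have at $\omega=2$. The cutoff factors have decay $0$ uniformly in $\Lambda\ge1$ and tend pointwise to $1$. Every estimate in the proof of (b) is then uniform in $\Lambda$, and the Green functions converge to those of the theorem.

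## 5 Conclusion

We have renormalized the massive κ-deformed scalar field with quartic self-interaction to all orders, in real time. In dimensional regularization the only divergence of the Green functions is the two-loop pole (1). The coupling constant needs no infinite renormalization, and no counterterm is needed beyond order $g^2$.

The mechanism can be read from the propagator. At large spatial momentum $k$ it cuts off energies above roughly $q^{-1}\log qk$. Each energy integral then costs a logarithm in place of a power, and the counting becomes three-dimensional. The two energy integrals of the sunset supply the two extra orders of its pole.

That the counterterm is local is not a consequence of power counting. Applied to two lines with equal momenta, the method of (14) gives, at large $x$ and with $q=1$,

$$
\int dt\,e^{ip_0t}G(t;x)^2\simeq\frac2\pi A^2\left(p_0\coth p_0-2w-i\pi\right).
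$$

In five space-time dimensions the one-loop vertex therefore has a pole that is not polynomial in the energy.

The counterterms also show two limits of the model. The term $(\partial_0\phi)^2$ is not a function of the deformed Casimir invariant, so the deformed dispersion relation is not stable under renormalization. In addition, $c_0$ has a divergent imaginary part. With the real-axis prescription of [9], no real counterterm renormalizes the theory.

Our results concern off-shell Green functions, order by order in $g$, for $m>0$. We have not studied the massless theory, the convergence of the series or the existence of a scattering matrix. For a general diagram we have proved the widening (10) of the strip of convergence, but we have not located the poles that lie further to the right.

## References

[1] W. Heisenberg, Ann. Phys. (Leipzig) **424** (1938) 20.

[2] J. Lukierski, H. Ruegg, A. Nowicki and V. N. Tolstoy, Phys. Lett. B **264** (1991) 331.

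[3] J. Lukierski, A. Nowicki and H. Ruegg, Phys. Lett. B **293** (1992) 344.

[4] J. Lukierski, H. Ruegg and W. J. Zakrzewski, Ann. Phys. **243** (1995) 90.

[5] P. Kosiński, J. Lukierski and P. Maślanka, arXiv:hep-th/9902037.

[6] H. Grosse and M. Wohlgenannt, arXiv:hep-th/0507030.

[7] S. Meljanac, A. Samsarov, J. Trampetić and M. Wohlgenannt, arXiv:1107.2369.

[8] T. Poulain and J.-C. Wallet, arXiv:1801.02715; arXiv:1808.00350.

[9] M. J. Neves, C. A. A. de Carvalho, C. Farina and M. V. Cougo-Pinto, *Primitively divergent diagrams in κ-deformed scalar field with quartic self-interaction*, arXiv:0804.1369.

[10] M. J. Neves, C. Farina and M. V. Cougo-Pinto, arXiv:1012.2393.

[11] H. Epstein and V. Glaser, Ann. Inst. H. Poincaré A **19** (1973) 211.

[12] A. Bykov, arXiv:2211.10349.

[13] S. Weinberg, Phys. Rev. **118** (1960) 838; K. Hepp, Commun. Math. Phys. **2** (1966) 301.

[14] V. Rivasseau, *From Perturbative to Constructive Renormalization* (Princeton University Press, 1991).

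[15] J. Glimm and A. Jaffe, Fortschr. Phys. **21** (1973) 327.

[16] R. T. Seeley, Proc. Amer. Math. Soc. **15** (1964) 625.

[17] G. 't Hooft and M. Veltman, Nucl. Phys. B **44** (1972) 189; J. C. Collins, *Renormalization* (Cambridge University Press, 1984), chapter 4.
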